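\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newenvironment{myproof}{\begin{proof}}{\qed\end{proof}}
\newenvironment{routine}[1]{\par\medskip\hrule\medskip\noindent#1\par}{\hrule\medskip}

\title{The Remaining Polynomial Cases of the Hamiltonian Cycle Problem for $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A cycle in a graph is \emph{Hamiltonian} if it passes through all vertices. The \emph{Hamiltonian Cycle} (HC) problem is to decide whether a given graph has such a cycle. It is \NP-complete for bipartite graphs, split graphs and claw-free graphs, and therefore for $H$-free graphs unless $H$ is an induced subgraph of $sP_1+P_4$ for some $s$.

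We prove that for every fixed $s$, the HC problem, the Hamiltonian Path problem and the Path Cover problem are solvable in polynomial time for $(sP_1+P_4)$-free graphs. This determines the complexity of all three problems for $H$-free graphs, for every graph $H$. Cographs and graphs of bounded independence number are special cases.

The proof also shows that Chv\'atal's toughness conjecture holds for $(sP_1+P_4)$-free graphs, for every $s$.
\end{abstract}

\noindent{\small\textbf{Keywords}: Hamiltonian cycle; path cover; $H$-free graphs; polynomial time algorithm; toughness.}

\section{Introduction}\label{sec:intro}

Covering the vertices of a graph by one cycle or by few paths is among the oldest tasks in graph theory, and it underlies many routing and sequencing problems. Its basic form appears in Karp's list of \NP-complete problems \cite{Karp}, and much work has gone into finding the graph classes on which it becomes tractable.

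Let $G=(V,E)$ be a graph. A path or cycle of $G$ is \emph{Hamiltonian} if it contains every vertex. A \emph{path cover} of $G$ is a set of vertex-disjoint paths whose union contains every vertex; a single vertex counts as a path. Our main problem is the following:

\begin{center}
\fbox{\parbox{0.85\linewidth}{
{\sc Hamiltonian Cycle (HC)}\\[.8ex]
\begin{tabular}{rl}
{\em Instance:} & A graph $G=(V,E)$.\\
{\em Task:} & Find a Hamiltonian cycle of $G$, or report that there is none.
\end{tabular}}}
\end{center}

The {\sc Hamiltonian Path} (HP) problem is defined in the same way, and the {\sc Path Cover} (PC) problem asks for a path cover with as few paths as possible. Statements on \NP-completeness refer to the decision versions.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_k$ for the chordless path on $k$ vertices, $F+H$ for the disjoint union of $F$ and $H$, and $sH$ for the disjoint union of $s$ copies of $H$. The $P_4$-free graphs are called \emph{cographs}.

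The three problems are \NP-complete for bipartite graphs and split graphs \cite{Muller} and for claw-free graphs \cite{Bertossi,GJT}. Hence they are \NP-complete for $H$-free graphs unless $H$ is an induced subgraph of some $sP_1+P_4$ (see Section~\ref{sec:npc}). On the other hand, they are solvable in polynomial time for cographs \cite{Jung,CLS,LOP}. Kern and Paulusma \cite{KP} pointed out the resulting gap in the classification for $H$-free graphs. It consists of the graphs $sP_1$, $sP_1+P_2$, $sP_1+P_3$ and $sP_1+P_4$, apart from a few small ones. The first of these families, which corresponds to bounded independence number, was settled by Jedli\v{c}kov\'a and Kratochv\'il \cite{JK}. Fomin, Golovach, Sagunov and Simonov \cite{FGSS} proved that the HC and HP problems are even fixed-parameter tractable in the independence number. We know of no earlier algorithm that works for all $s$ for any of the other three families.

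In this paper, we close the gap:

\begin{theorem}\label{thm:main}
Let $H$ be a fixed graph. If $H$ is an induced subgraph of $sP_1+P_4$ for some $s\ge 0$, then the HC, HP and PC problems are solvable in polynomial time for $H$-free graphs. Otherwise, all three are \NP-complete for $H$-free graphs.
\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{l|l}
Forbidden graph $H$ & HC, HP and PC for $H$-free graphs\\ \hline
contains a cycle, an induced claw or an induced $2P_2$~ & \NP-complete \cite{Bertossi,GJT,Muller}\\
$P_4$ & polynomial \cite{Jung,CLS,LOP}\\
$sP_1$ & polynomial \cite{JK,FGSS}\\
any induced subgraph of $sP_1+P_4$ & polynomial (this paper)
\end{tabular}
\medskip
\caption{The classification for $H$-free graphs. The first and last rows cover every graph $H$.}
\end{table}

Our proof shares an observation with the method that Brandst\"adt, Milani\v{c} and Nevries \cite{BMN} used for efficient domination in $(P_2+P_4)$-free graphs. They fix a vertex of the solution and observe that the vertices far from it induce a cograph. The forbidden subgraph then forces the vertices of the intermediate distance level to attach to the components of this cograph almost completely, so that few candidates for a solution remain. We use the first step, with an independent set in place of the fixed vertex. In Section~\ref{sec:pc}, this set consists of the ends of a path cover. In Section~\ref{sec:barrier}, it consists of vertices from different components left by a separator. There the attachments are almost complete, which resembles their second step, and we show that the few missing ones can be added without creating a Hamiltonian cycle where there was none.

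Several other known ideas enter the proof. The distinction between small separators and high connectivity is also the basis of \cite{JK,FGSS}. Keeping one representative partial solution for each outside pattern is standard; see, e.g., \cite{BCKN}. Section~\ref{sec:connected} uses P\'osa's rotations \cite{Posa} in the spirit of the absorbing method \cite{RRS}, and the addition of edges in Section~\ref{sec:barrier} is modeled on the closure of Bondy and Chv\'atal \cite{BC}. The degree of our polynomial grows quickly with $s$, and we have not tried to optimize it.

As a by-product, we obtain a constant $\tau(s)$ such that every $\tau(s)$-tough $(sP_1+P_4)$-free graph on at least three vertices is Hamiltonian. Chv\'atal \cite{Chvatal} conjectured that such a constant exists for the class of all graphs. The case $s=1$ was proved by Shan \cite{Shan}, with an explicit constant.

Section~\ref{sec:basic} reduces the HC problem to highly connected graphs. Section~\ref{sec:pc} computes minimum path covers, provided that they are large. Section~\ref{sec:connected} shows that a highly connected graph yields either an answer or a separator leaving many components, and Section~\ref{sec:barrier} solves the problem when such a separator is given. Section~\ref{sec:main} combines these results, and Section~\ref{sec:npc} collects the \NP-complete cases.

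\section{Basic Notions and Results}\label{sec:basic}

Graphs are finite and have neither loops nor multiple edges. For $U\subseteq V$, let $G[U]$ be the subgraph induced by $U$, and let $N[U]$ consist of $U$ and all vertices with a neighbor in $U$. The set $U$ is \emph{dominating} if $N[U]=V$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.

Let $c(G)$ denote the number of components of $G$. A \emph{separator} is a possibly empty set $S$ with $c(G-S)\ge2$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and every separator has at least $k$ vertices. It is \emph{$\tau$-tough} if $|S|\ge\tau\cdot c(G-S)$ for every separator $S$.

The vertex set of a connected cograph with at least two vertices can be split, in polynomial time, into two nonempty sets that are complete to each other \cite{CLS}. Let $\cG_s$ be the class of $(sP_1+P_4)$-free graphs, so that $\cG_0$ is the class of cographs.

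\begin{lemma}\label{lem:basic}
Let $s\ge1$ and $G\in\cG_s$.
\begin{enumerate}
\item[$(i)$] If $Q$ induces a $P_4$ and $I$ is independent, then $|I\setminus N[Q]|<s$. In particular, a set that is anticomplete to an independent set of size $s$ induces a cograph.
\item[$(ii)$] Induced paths of $G$ have at most $2s+3$ vertices, and induced cycles have at most $2s+4$ vertices.
\item[$(iii)$] If $G$ is connected, then it has a dominating set of size at most $s+3$.
\item[$(iv)$] If $G$ is disconnected, then all its components are in $\cG_{s-1}$.
\end{enumerate}
\end{lemma}
\begin{myproof}
Statements $(i)$ and $(iv)$ follow from the definition of $\cG_s$, and $(ii)$ holds since $P_{2s+4}$ contains an induced $sP_1+P_4$. For $(iii)$, if $Q$ induces a $P_4$, then take $Q$ together with a maximal independent set of $G-N[Q]$. Otherwise $G$ is a connected cograph, and two vertices suffice.
\end{myproof}

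Call a graph a \emph{$q$-near-cograph} if it arises from a cograph by first adding an independent set $X$ of vertices that all have the same neighborhood, then at most $q$ vertices with arbitrary neighborhoods, and then at most $q$ edges.

\begin{lemma}\label{lem:cw}
For fixed $q$, the HC problem is solvable in polynomial time for $q$-near-cographs given together with their construction.
\end{lemma}
\begin{myproof}
We use the following result \cite{EGW} (see also \cite{BKK}): for fixed $w$, the HC problem is solved in polynomial time by dynamic programming when the graph is given by a clique-width expression with $w$ labels. A cycle is recovered by tracing back the computation.

Call the at most $q$ further vertices and the ends of the further edges \emph{special}. The non-special vertices of the cograph have an expression with two labels \cite{CO}. Give the non-special vertices of $X$ a third label. Refine all labels so that they also record the adjacency to $X$ and to each of the at most $3q$ special vertices. Finally, add the special vertices with private labels and insert the missing edges. The number of labels depends only on $q$.
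\end{myproof}

\subsection*{An Algorithmic Framework for the HC Problem}

For the induction, we allow a bounded number of arbitrary vertices. Let HC$(s,z)$ be the HC problem for a graph $G$ given together with a set $Z$ of at most $z$ vertices such that $G-Z\in\cG_s$. We will prove:

\begin{theorem}\label{thm:apex}
For all fixed $s,z\ge0$, the problem HC$(s,z)$ is solvable in polynomial time.
\end{theorem}

Sections~\ref{sec:pc}--\ref{sec:barrier} provide, for all $s\ge1$ and $z\ge0$, a constant $k=k(s,z)$ and a polynomial time subroutine for the instances in which $G-Z$ is $k$-connected. The following algorithm handles all other instances.

Let $Y\subseteq V$, let $K$ be a component of $G-Y$, and let $M$ be any graph with vertex set $Y$ whose components are paths. The graph $G_{K,M}$ consists of $Y$, of $K$, of all edges of $G$ between $K$ and $Y$, and of one new vertex for each edge of $M$, adjacent exactly to the two ends of that edge. It has no edges inside $Y$.

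\begin{routine}{\textbf{Algorithm:} \texttt{Hamiltonian-Cycle}$(s,z)$}
\begin{enumerate}
\item[(a)] If $s=0$, use Lemma~\ref{lem:cw}. Otherwise let $k=k(s,z)$. If $G-Z$ has at most $k$ vertices, use exhaustive search. If $G-Z$ is $k$-connected, use the subroutine.
\item[(b)] In the remaining case, let $Y$ be the union of $Z$ and a separator of $G-Z$ with fewer than $k$ vertices. If $c(G-Y)>|Y|$, return {\sc no}.
\item[(c)] For every component $K$ of $G-Y$ and every $M$, solve the HC problem for $G_{K,M}$ by \texttt{Hamiltonian-Cycle}$(s-1,2(z+k))$. If a cycle is found, store for $K$ the set of its edges that have an end in $K$.
\item[(d)] Try all unions of one stored set for each component and a subset of $E(G[Y])$. Return one that forms a Hamiltonian cycle of $G$, and return {\sc no} if none does.
\end{enumerate}
\end{routine}

\begin{lemma}\label{lem:frame}
If the subroutine exists for all $s\ge1$ and $z\ge0$, then Theorem~\ref{thm:apex} holds.
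\end{lemma}
\begin{myproof}
\emph{Correctness:} Step (b) is correct since deleting a separator $Y$ from a Hamiltonian graph leaves at most $|Y|$ components. The calls in step (c) are valid, since $K\in\cG_{s-1}$ by Lemma~\ref{lem:basic}$(iv)$ and $G_{K,M}$ has at most $2|Y|$ vertices outside $K$.

Let $C$ be a Hamiltonian cycle of $G$, and let $K$ be a component of $G-Y$. The vertices of $Y$ divide $C$ into subpaths. Each of them is a single edge or has its interior in one component, and at least one passes through $K$. Let $M$ have one edge for each subpath that does not pass through $K$, joining its two ends. Then the components of $M$ are paths and $G_{K,M}$ is Hamiltonian, so step (c) finds a Hamiltonian cycle of $G_{K,M}$. This cycle uses both edges at every new vertex. Putting back the subpaths of $C$ gives a Hamiltonian cycle of $G$ that uses a stored set at $K$ and agrees with $C$ elsewhere. After doing this for all components in turn, we have a cycle that is tried in step (d).

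\smallskip\noindent
\emph{Time bound:} The separator can be found in polynomial time. The number of recursive calls and the number of unions in step (d) depend only on $s$ and $z$, and the recursion has depth at most $s$.
\end{myproof}

\section{The PC Problem for $(sP_1+P_4)$-Free Graphs}\label{sec:pc}

From now on, let $s\ge1$ be fixed and put $p=s+20$. A \emph{certificate} for a path cover $\cP$ of $G$ is a set $S$ with $c(G-S)\ge|S|+|\cP|$. Deleting $S$ from a cover with $r$ paths leaves at most $r+|S|$ paths, so a path cover with a certificate is minimum.

\begin{theorem}\label{thm:pc}
Given $G\in\cG_s$, one can find in polynomial time either a path cover with at most $p$ paths, or a path cover with more than $p$ paths together with a certificate.
\end{theorem}

We prepare the proof by a local form of Jung's min-max theorem for cographs \cite{Jung}. To \emph{merge} two paths means to replace them by one path on the union of their vertex sets.

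\begin{lemma}\label{lem:cograph}
Given a path cover $\cP$ of a cograph $K$, one can in polynomial time either merge two paths of $\cP$ or find a certificate for $\cP$.
\end{lemma}
\begin{myproof}
We use induction on $|V(K)|$. If $|\cP|\le1$, then $\emptyset$ is a certificate. If $K$ is disconnected, we treat its components separately; if no merge occurs, the union of their certificates is a certificate. So let $|\cP|\ge2$, and let $V(K)$ be split into nonempty sets $V_1,V_2$ that are complete to each other.

If two different paths have ends in $V_1$ and $V_2$, respectively, we concatenate them. Otherwise all ends of all paths lie in the same set, say $V_1$. If a path has an edge $yy'$ inside $V_2$, we insert another path between $y$ and $y'$.

In the remaining case, deleting $V_2$ from $\cP$ leaves a path cover $\cQ$ of $K[V_1]$ with $|\cP|+|V_2|$ paths. Apply the induction hypothesis to $\cQ$. If it gives a certificate $S$, then $S\cup V_2$ is a certificate for $\cP$. Otherwise it merges two paths of $\cQ$. Choose two paths of $\cP$ whose union contains both of them. This union consists of some number $r$ of vertices of $V_2$ and of $r+2$ paths of $\cQ$. After the merge there are $r+1$ paths in $V_1$, and the $r$ vertices of $V_2$ join them into one path.
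\end{myproof}

\noindent\emph{Proof of Theorem~\ref{thm:pc}.}
We start with the cover by single vertices. It suffices to show that for a cover $\cP$ with $|\cP|>p$, we can find either a smaller cover or a certificate.

We may assume that ends of different paths are nonadjacent, since otherwise we concatenate. Choose one end of each path, and let $J$ be the independent set of chosen ends. Let $X$ be the set of vertices with at least six neighbors in $J$. No vertex of $X$ is an end of a path. We claim:
\begin{equation}\label{eq:light}
G-X\text{ is a cograph.}
\end{equation}
Indeed, if $Q\subseteq V\setminus X$ induces a $P_4$, then $N[Q]$ contains at most $20$ vertices of $J$. Since $|J|>s+20$, this contradicts Lemma~\ref{lem:basic}$(i)$.

If a path of $\cP$ has an edge $xx'$ inside $X$, we delete this edge and join $x$ and $x'$ to the chosen ends of two further paths. This gives a smaller cover. Otherwise, deleting $X$ from $\cP$ leaves a path cover $\cQ$ of $G-X$ with $|\cP|+|X|$ paths. By (\ref{eq:light}), Lemma~\ref{lem:cograph} applies to $\cQ$. If it gives a certificate $S$, then $S\cup X$ is a certificate for $\cP$.

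Suppose that it merges $Q_1,Q_2\in\cQ$ into a path $Q$. Delete from $\cP$ the at most four edges between $Q_1\cup Q_2$ and $X$, and replace $Q_1,Q_2$ by $Q$. For each deleted edge, join its end in $X$ to the chosen end of a path of $\cP$ that contains neither $Q_1$ nor $Q_2$, using a different path each time. At most five paths are excluded at any moment, so this is possible. The result is a path cover with one more edge than $\cP$, and hence with one path fewer. \qed

\section{The HC Problem for Highly Connected Graphs}\label{sec:connected}

Let $(G,Z)$ be an instance of HC$(s,z)$. A \emph{$b$-barrier} is a set $S\supseteq Z$ with
\[ c(G-S)\ge\max\{2,\,|S|-b\}. \]

\begin{theorem}\label{thm:connected}
For every $z\ge0$ there is a constant $b\ge\max\{1,3z\}$ with the following property. Given an instance $(G,Z)$ of HC$(s,z)$ such that $G-Z$ is $(b+p)$-connected, one can in polynomial time either solve it or find a $b$-barrier. If $Z=\emptyset$, the outcome is a Hamiltonian cycle or a $b$-barrier.
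\end{theorem}

For the proof, we build a small structure that can absorb any $p$ paths. We maintain a set $W\supseteq Z$ of \emph{used} vertices. The construction consists of a bounded number of steps, each of which uses a bounded number of vertices, with bounds depending only on $s$ and $z$. Let $b\ge\max\{1,3z\}$ be an upper bound on the total number of vertices it uses. Throughout the construction, $G-W$ is then connected and has more than $p$ vertices.

If $G-W$ is bipartite at some moment, then $W$ together with the smaller color class is a $b$-barrier, and we stop. In what follows, we assume that this never happens.

Let $u,v\in W\setminus Z$ be distinct. The graph $G-(W\setminus\{u,v\})$ is connected, and a shortest path in it is induced. Thus, by Lemma~\ref{lem:basic}$(ii)$:
\begin{equation}\label{eq:link}
\text{some $u$--$v$ path has at most $2s+3$ vertices and no inner vertex in $W$.}
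\end{equation}
To \emph{link} $u$ and $v$ means to choose such a path and add its vertices to $W$. We can also control the parity:
\begin{equation}\label{eq:even}
\text{some $u$--$v$ path of even length has at most $6s+12$ vertices and no inner vertex in $W$.}
\end{equation}
\begin{myproof}
A shortest odd cycle $O$ of $G-W$ is induced, so it has at most $2s+4$ vertices. Add its vertices to $W$, and link $u$ and $v$ to two distinct vertices of $O$. The two arcs of $O$ between these vertices have different parities, so one of them completes a path of even length. The inner vertices of the other arc are removed from $W$ again.
\end{myproof}

A \emph{switch} for a nonempty set $D$ is a set $R\supseteq D$ with a \emph{root} $a\in R$ such that for every $r\in D$, the graph $G[R]$ has a Hamiltonian path from $a$ to $r$. For nonempty $D\subseteq W\setminus Z$ with $|D|\le s+3$, we claim:
\begin{equation}\label{eq:switch}
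\text{$D$ has a switch $R$ with $O(s^3)$ vertices and $R\cap W=D$.}
\end{equation}
\begin{myproof}
If $|D|=1$, take $R=D$. Otherwise order $D$ arbitrarily and join consecutive vertices by (\ref{eq:even}), adding each path to $W$. This gives a path $v_0,v_1,\dots,v_{2\ell}$ with $\ell=O(s^2)$ on which all vertices of $D$ have even index. Now link $v_{2j}$ and $v_{2j-3}$ for $2\le j\le\ell$, and link $v_2$ and $v_0$. Writing $\leadsto$ for these links, we obtain a path
\[ L_0 = v_{2\ell-1}\,v_{2\ell}\leadsto v_{2\ell-3}\,v_{2\ell-2}\leadsto\dots\leadsto v_1\,v_2\leadsto v_0. \]
Let $R$ be its vertex set and $a=v_{2\ell-1}$.

For $j=1,\dots,\ell$, let $L_j$ arise from $L_{j-1}$ by deleting the edge $v_{2j-1}v_{2j}$ and adding the edge $v_{2j-1}v_{2j-2}$. By induction, $L_{j-1}$ is a Hamiltonian path of $G[R]$ from $a$ to $v_{2j-2}$ that agrees with $L_0$ up to and including $v_{2j}$. The change reverses only the part after $v_{2j-1}$. Hence $L_j$ is a Hamiltonian path from $a$ to $v_{2j}$ that agrees with $L_0$ up to and including $v_{2j-1}$, which completes the induction. Every vertex of $D$ is therefore the last vertex of some $L_j$.
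\end{myproof}

\begin{routine}{\textbf{Procedure:} \texttt{Cycle-or-Barrier}}
\begin{enumerate}
\item[(a)] If $Z=\emptyset$, let $L$ be a single vertex and $W=V(L)$. Otherwise search for at most $z$ disjoint paths, with at most $3z$ vertices in total, that cover $Z$ and have all their ends outside $Z$. If there are none, return {\sc no}. If there are, let $W$ be their vertex set and link them into one path $L$.
\item[(b)] For $i=1,\dots,2p$, choose a dominating set $D_i$ of $G-W$ with at most $s+3$ vertices, and add it to $W$.
\item[(c)] For $i=1,\dots,2p$, build a switch $R_i$ for $D_i$ with root $a_i$, and add it to $W$.
\item[(d)] Link $a_{2i}$ and $a_{2i+1}$ for $1\le i<p$. Link $a_{2p}$ to one end of $L$, and link the other end to $a_1$.
\item[(e)] Apply Theorem~\ref{thm:pc} to $G-W$. If it gives more than $p$ paths and a certificate $S$, return $S\cup W$.
\item[(f)] Otherwise split paths until there are exactly $p$ of them, say $Q_1,\dots,Q_p$. For each $i$, take a path from $a_{2i-1}$ to $a_{2i}$ with vertex set $R_{2i-1}\cup V(Q_i)\cup R_{2i}$. Return the union of these paths, $L$, and the links of step (d).
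\end{enumerate}
\end{routine}

\begin{lemma}
Procedure \texttt{Cycle-or-Barrier} is correct and runs in polynomial time.
\end{lemma}
\begin{myproof}
\emph{Correctness:} Suppose that $G$ has a Hamiltonian cycle. Since $G$ has more than $3z$ vertices, the edges of this cycle that meet $Z$ form paths as required in step (a). So the answer {\sc no} is correct. Step (b) is possible by Lemma~\ref{lem:basic}$(iii)$, and steps (c) and (d) are possible by (\ref{eq:switch}) and (\ref{eq:link}). In step (e), we have $c(G-(S\cup W))>|S|+p$ and $|W|\le b$, so $S\cup W$ is a $b$-barrier.

In step (f), every vertex of $G-W$ has a neighbor in every $D_j$. Thus one end of $Q_i$ has a neighbor $r\in D_{2i-1}$, and the other end has a neighbor $r'\in D_{2i}$. We traverse $R_{2i-1}$ from its root to $r$, then $Q_i$, and then $R_{2i}$ from $r'$ to its root. The set $W$ consists exactly of $L$, the switches and the links of step (d). Hence the returned cycle is Hamiltonian.

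\smallskip\noindent
\emph{Time bound:} Steps (a) and (b) search through sets of bounded size. Apart from step (e), the remaining work consists of a bounded number of computations of shortest paths and shortest odd cycles.
\end{myproof}

Theorem~\ref{thm:connected} follows.

\section{The HC Problem for Graphs with a Barrier}\label{sec:barrier}

\begin{theorem}\label{thm:barrier}
For every $b\ge1$ there is a constant $k$ such that HC$(s,b)$ is solvable in polynomial time for instances $(G,Z)$ in which $G-Z$ is $k$-connected and a $b$-barrier is given.
\end{theorem}

The proof adds edges to $G$ without changing the answer, until Lemma~\ref{lem:cw} can be applied. We use the constants
\[ t=s+1,\quad \rho=4b+4t,\quad \sigma=\rho+b+1,\quad d=\sigma+6b+2t,\quad k=3d+4b. \]
Let $S$ be the barrier. We call the components of $G-S$ \emph{parts}, and let $m$ be their number. For a family $\cF$ of parts, $V(\cF)$ is the union of their vertex sets. Since $m\ge2$ and $G-Z$ is $k$-connected, every part has at least $k$ neighbors in $S\setminus Z$. In particular, $m\ge|S|-b\ge k-b$.

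\subsection{How the Barrier Attaches to the Parts}

Let $C$ be a Hamiltonian cycle of $G$, or of a graph obtained from $G$ by adding edges between $S$ and $V\setminus S$. The components of $C-S$ are the \emph{segments} of $C$. The number of segments plus the number of edges of $C$ inside $S$ equals $|S|\le m+b$, and every part contains a segment. Thus:
\begin{equation}\label{eq:count}
\begin{array}{c}
\text{$C$ has at most $b$ edges inside $S$, and}\\
\text{any $r$ parts contain at most $r+b$ segments in total.}
\end{array}
\end{equation}

Call a vertex of $S\setminus Z$ \emph{local} if it has neighbors in at most one part. We claim:
\begin{equation}\label{eq:local}
\text{if $G$ is Hamiltonian, then it has at most $4b$ local vertices.}
\end{equation}
\begin{myproof}
Fix an oriented Hamiltonian cycle. By (\ref{eq:count}), at most $2b$ local vertices lie on one of its edges inside $S$. Every other local vertex is followed by a segment in a part that contains at least two segments. By (\ref{eq:count}), there are at most $b$ such parts, and they contain at most $2b$ segments.
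\end{myproof}

So we may assume that there are at most $4b$ local vertices. Let $Z_1$ consist of $Z$ and the local vertices, so that $|Z_1|\le5b$, and let $T=S\setminus Z_1$. A vertex of $T$ is \emph{uniform} if it is complete or anticomplete to each part. For the other vertices, we have:
\begin{equation}\label{eq:mixed}
\text{a non-uniform vertex of $T$ is complete to all but at most $t$ parts.}
\end{equation}
\begin{myproof}
Let $x\in T$ have a neighbor and a non-neighbor in a part $K$. Since $K$ is connected, it has an edge $uu'$ with $xu\in E$ and $xu'\notin E$. Since $x$ is not local, it has a neighbor $w$ in another part $K'$. Then $u',u,x,w$ induce a $P_4$ in $G-Z$. Choose a non-neighbor of $x$ in every part other than $K,K'$ to which $x$ is not complete. By Lemma~\ref{lem:basic}$(i)$, at most $s-1$ vertices are chosen.
\end{myproof}

A part is \emph{strong} if at least $d$ vertices of $T$ are complete to it, and \emph{weak} otherwise. Then:
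\begin{equation}\label{eq:weak}
\text{there are at most $2t$ weak parts.}
\end{equation}
\begin{myproof}
Let $h$ be the number of non-uniform vertices, and suppose that there is a weak part. At least $k-4b-d=2d$ vertices of $T$ have a neighbor in it without being complete to it, so $h\ge2d$. Hence, for every weak part, at least $h-d\ge h/2$ non-uniform vertices are not complete to it. By (\ref{eq:mixed}), there are at most $th$ such pairs of a vertex and a part.
\end{myproof}

Let $\cA$ be the family of strong parts. Note that $|\cA|\ge k-b-2t>5t$. For $x\in T$ and $\cF\subseteq\cA$, define
\begin{align*}
\cN(x)&=\{K\in\cA \mid x\text{ is complete to }K\}, \qquad \cM(x)=\cA\setminus\cN(x),\\
\Gamma(\cF)&=\{y\in T\mid \cN(y)\cap\cF\ne\emptyset\}.
\end{align*}
These sets always refer to the original graph $G$. If $\cF\neq\emptyset$, then $|\Gamma(\cF)|\ge d$. By (\ref{eq:mixed}), we have:
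\begin{equation}\label{eq:gamma}
\text{if $|\cF|>t$, then every vertex of $T$ with a neighbor in $V(\cF)$ is in $\Gamma(\cF)$.}
\end{equation}

Two vertices $x,y\in T$ \emph{cross} if $\cN(x)$ and $\cN(y)$ intersect and neither contains the other. We claim:
\begin{equation}\label{eq:cross}
\text{if $x$ and $y$ cross, then $|\cM(x)\cap\cM(y)|\le t$.}
\end{equation}
\begin{myproof}
By (\ref{eq:mixed}), we may assume that both are uniform. Take vertices $u_1$, $u_2$ and $u_3$ from parts in $\cN(x)\setminus\cN(y)$, $\cN(x)\cap\cN(y)$ and $\cN(y)\setminus\cN(x)$, respectively. If $xy\in E$, then $u_1,x,y,u_3$ induce a $P_4$, and otherwise $u_1,x,u_2,y$ do. Every part in $\cM(x)\cap\cM(y)$ is anticomplete to this $P_4$, so Lemma~\ref{lem:basic}$(i)$ applies.
\end{myproof}

For a cycle $C$ as in (\ref{eq:count}), call a vertex of $T$ \emph{regular} if both of its neighbors on $C$ are in $V(\cA)$. At most $2b$ vertices of $T$ have a neighbor on $C$ in $S$. By (\ref{eq:count}) and (\ref{eq:weak}), at most $2(2t+b)$ have one in a weak part. Hence:
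\begin{equation}\label{eq:regular}
\text{all but at most $\rho$ vertices of $T$ are regular.}
\end{equation}

\subsection{Splitting the Graph into Two Cographs}

Call $x\in T$ \emph{tight} if $\cM(x)\ne\emptyset$ and $|\Gamma(\cM(x))|\le|\cM(x)|+\sigma$. We choose a family $\cU\subseteq\cA$ and a set $X\subseteq\Gamma(\cU)$ as follows.

\smallskip\noindent
{\bf Case 1.} Some tight vertex $x_0$ has $|\cN(x_0)|>t$. Choose $x_0$ among the tight vertices with $|\cN(x_0)|$ maximum, and put $\cU=\cM(x_0)$ and $X=\Gamma(\cU)\cap\Gamma(\cN(x_0))$.

\smallskip\noindent
{\bf Case 2.} There is no such vertex. Put $\cU=\cA$ and $X=\{x\in T\mid |\cN(x)|>t\}$.

\smallskip
In both cases, the following three statements hold:
\begin{gather}
|\cU|>t\quad\text{and}\quad|\Gamma(\cU)|\le|\cU|+\sigma;\label{eq:U}\\
\text{if $x\in X$, $y\in T$ and $\cN(x)\subseteq\cN(y)$, then $y\in X$;}\label{eq:up}\\
\text{if $x\in X$, then $|\cM(x)\cap\cU|\le t$, or $\cM(x)\subseteq\cU$ and $x$ is not tight.}\label{eq:X}
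\end{gather}
\begin{myproof}
Statement (\ref{eq:up}) is immediate from the definition of $X$.

In Case 1, the tightness of $x_0$ gives $d\le|\Gamma(\cU)|\le|\cU|+\sigma$, which implies (\ref{eq:U}). For $x\in X$, the family $\cN(x)$ meets both $\cN(x_0)$ and $\cM(x_0)$. If it does not contain $\cN(x_0)$, then $x$ and $x_0$ cross, and (\ref{eq:cross}) gives $|\cM(x)\cap\cU|\le t$. Otherwise it contains $\cN(x_0)$ properly. Then $\cM(x)\subseteq\cU$, and $x$ is not tight by the choice of $x_0$.

In Case 2, we have $|\Gamma(\cA)|\le m+b\le|\cA|+2t+b$, which implies (\ref{eq:U}). No vertex of $X$ is tight, so (\ref{eq:X}) holds.
\end{myproof}

Now $V$ is partitioned into $Z_1$, $X$, and the two sets
\[ W_1=V(\cU)\cup(\Gamma(\cU)\setminus X),\qquad W_2=V\setminus(Z_1\cup\Gamma(\cU)\cup V(\cU)). \]
We claim:
\begin{equation}\label{eq:two}
\text{$G[W_1]$ and $G[W_2]$ are cographs.}
\end{equation}
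\begin{myproof}
By (\ref{eq:U}) and (\ref{eq:gamma}), $W_2$ is anticomplete to $V(\cU)$, which contains an independent set of size $s$. So $G[W_2]$ is a cograph by Lemma~\ref{lem:basic}$(i)$. In Case 1, $W_1$ is anticomplete to $V(\cN(x_0))$ by (\ref{eq:gamma}), and the same argument applies.

In Case 2, every $y\in\Gamma(\cU)\setminus X$ has $|\cN(y)|\le t$. It is uniform by (\ref{eq:mixed}), so it has neighbors in at most $t$ strong parts. An induced $P_4$ in $G[W_1]$ would therefore be anticomplete to at least $|\cA|-4t>s$ parts, which contradicts Lemma~\ref{lem:basic}$(i)$.
\end{myproof}

Let $G^+$ arise from $G$ by making $X$ complete to $V(\cU)$. For every oriented Hamiltonian cycle of $G^+$, we have:
\begin{equation}\label{eq:leave}
\text{at most $\sigma+5b$ vertices of $\Gamma(\cU)$ have their successor outside $V(\cU)$.}
\end{equation}
\begin{myproof}
At least $|\cU|$ segments lie in $V(\cU)$, and their predecessors are distinct vertices of $S$. By (\ref{eq:gamma}) and since $X\subseteq\Gamma(\cU)$, these predecessors belong to $Z_1\cup\Gamma(\cU)$. Hence at least $|\cU|-5b$ vertices of $\Gamma(\cU)$ have their successor in $V(\cU)$. Now apply (\ref{eq:U}).
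\end{myproof}

\subsection{Removing the Added Edges}

\begin{lemma}\label{lem:closure}
From a Hamiltonian cycle of $G^+$, one can compute a Hamiltonian cycle of $G$ in polynomial time.
\end{lemma}
\begin{myproof}
Order $X$ as $x_1,\dots,x_r$ such that $|\cN(x_1)|\ge\dots\ge|\cN(x_r)|$. Let $G_i$ arise from $G$ by making $x_1,\dots,x_i$ complete to $V(\cU)$, so that $G_0=G$ and $G_r=G^+$. We turn a Hamiltonian cycle $C$ of $G_i$ into one of $G_{i-1}$.

Put $x=x_i$. At most two edges of $C$ are not in $G_{i-1}$, and they are incident with $x$. Let $xa$ be one of them. It suffices to find a Hamiltonian cycle that avoids $xa$ and whose edges outside $C$ all belong to $G_{i-1}$.

Let $A\in\cU$ be the part containing $a$. Then $A\in\cM(x)$. The set $\Gamma(\{A\})$ has at least $d$ vertices, all of them are adjacent to $a$ in $G$, and none is $x$. Orient $C$ so that $x$ follows $a$, and let $P=C-xa$ be the resulting path from $x$ to $a$. We write $v^+$ and $v^-$ for the successor and the predecessor of $v$, and $[u,v]$ for the subpath of $P$ traversed from $u$ to $v$, in either direction.

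If some $w\in\Gamma(\{A\})$ has $w^+\in V(\cN(x))$, then $[x,w]\,[a,w^+]$ closes to the required cycle. So assume:
\begin{equation}\label{eq:nocross}
\text{no $w\in\Gamma(\{A\})$ has $w^+\in V(\cN(x))$.}
\end{equation}

Suppose first that $|\cM(x)\cap\cU|\le t$. By (\ref{eq:leave}) and (\ref{eq:nocross}), all but at most $\sigma+5b$ vertices of $\Gamma(\{A\})$ are followed by a segment in $V(\cM(x)\cap\cU)$. By (\ref{eq:count}), there are at most $t+b$ such segments. Thus $d\le\sigma+6b+t$, a contradiction.

By (\ref{eq:X}), it follows that $\cF:=\cM(x)$ is contained in $\cU$ and that $x$ is not tight. Since $A\in\cF$, this means
\begin{equation}\label{eq:slack}
|\Gamma(\cF)|>|\cF|+\sigma.
\end{equation}
Note that $x\notin\Gamma(\cF)$. Call $y\in\Gamma(\cF)$ \emph{forward} if $y^+\in V(\cN(x))$, and \emph{backward} if $y^-\in V(\cN(x))$. We claim:
\begin{equation}\label{eq:almost}
\begin{array}{c}
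\text{in $G_{i-1}$, every forward or backward vertex $y$ is complete}\\
\text{to all but at most $t$ parts of $\cF$.}
\end{array}
\end{equation}
This is clear if $y\in\{x_1,\dots,x_{i-1}\}$, and it follows from (\ref{eq:mixed}) if $y$ is not uniform. In the remaining case, both edges of $C$ at $y$ belong to $G$, and $y$ is uniform. Hence $\cN(y)$ meets $\cN(x)$. It also meets $\cF$, so it is not contained in $\cN(x)$. If it contained $\cN(x)$, then $y$ would be one of $x_1,\dots,x_{i-1}$, by (\ref{eq:up}) and the ordering of $X$. So $x$ and $y$ cross, and (\ref{eq:cross}) gives (\ref{eq:almost}).

Next we claim:
\begin{equation}\label{eq:order}
\begin{array}{c}
\text{there are a forward vertex $y_1$ and a backward vertex $y_2$}\\
\text{such that $y_1=y_2$ or $y_1$ precedes $y_2$ on $P$.}
\end{array}
\end{equation}
Otherwise, $P$ can be cut into an initial piece without forward vertices and a final piece without backward vertices, where a piece may be empty. To each regular vertex of $\Gamma(\cF)$, assign the segment that follows it if the vertex is in the initial piece, and the segment that precedes it if the vertex is in the final piece. All assigned segments lie in $V(\cF)$. Each is assigned only once, except possibly for one segment at the cut, which may be assigned twice. By (\ref{eq:count}) and (\ref{eq:regular}), we get $|\Gamma(\cF)|\le\rho+(|\cF|+b)+1=|\cF|+\sigma$. This contradicts (\ref{eq:slack}) and proves (\ref{eq:order}).

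By (\ref{eq:regular}) and (\ref{eq:nocross}), at least $d-\rho$ vertices $w\in\Gamma(\{A\})$ are followed by a segment in $V(\cF)$. By (\ref{eq:almost}) and (\ref{eq:count}), at most $2t+b$ segments lie in parts of $\cF$ to which $y_1$ or $y_2$ is not complete in $G_{i-1}$. Since $d-\rho>2t+b$, we can choose $w\in\Gamma(\{A\})$ such that $w^+$ is in $V(\cF)$ and is adjacent to both $y_1$ and $y_2$ in $G_{i-1}$. We have $w\ne y_1$, because $y_1^+\in V(\cN(x))$.

If $w$ comes after $y_1$ on $P$, we take the cycle
\[ [x,y_1]\ [w^+,a]\ [w,y_1^+], \]
whose connecting edges are $y_1w^+$, $aw$ and $y_1^+x$. Otherwise $w$ precedes $y_2$. So does $w^+$, because $w^+\notin S$. Then we take the cycle
\[ [x,w]\ [a,y_2]\ [w^+,y_2^-], \]
whose connecting edges are $wa$, $y_2w^+$ and $y_2^-x$. In both cases the cycle is Hamiltonian, it avoids $xa$, and its connecting edges belong to $G_{i-1}$.

The required vertices can be found by exhaustive search, and there are at most $2|X|$ such steps.
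\end{myproof}

It remains to solve the HC problem for $G^+$. Let $G^-$ be the spanning subgraph of $G^+$ consisting of $G[W_1]$, $G[W_2]$, all edges between $X$ and $V(\cU)$, and all edges incident with $Z_1$. Put $q=2\sigma+11b$.

\begin{routine}{\textbf{Procedure:} \texttt{Cycle-from-Barrier}}
\begin{enumerate}
\item[(a)] If there are more than $4b$ local vertices, return {\sc no}.
\item[(b)] Compute $\cU$, $X$, $G^+$ and $G^-$.
\item[(c)] For every set $E_0$ of at most $q$ edges of $G^+$, solve the HC problem for $G^-+E_0$ by Lemma~\ref{lem:cw}.
\item[(d)] If no cycle was found, return {\sc no}. Otherwise turn one of the cycles into a Hamiltonian cycle of $G$ by Lemma~\ref{lem:closure}, and return it.
\end{enumerate}
\end{routine}

\begin{lemma}
Procedure \texttt{Cycle-from-Barrier} is correct and runs in polynomial time.
\end{lemma}
\begin{myproof}
\emph{Correctness:} Step (a) is correct by (\ref{eq:local}). By (\ref{eq:two}), the disjoint union of $G[W_1]$ and $G[W_2]$ is a cograph. In $G^--Z_1$, the set $X$ is independent and all its vertices have the same neighborhood. Since $|Z_1|\le q$, every graph $G^-+E_0$ is a $q$-near-cograph.

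By (\ref{eq:gamma}), an edge of $G^+$ that is not in $G^-$ either lies inside $S$ or joins $\Gamma(\cU)$ to a part outside $\cU$. By (\ref{eq:count}), a Hamiltonian cycle of $G^+$ has at most $b$ edges of the first kind. By (\ref{eq:leave}), applied to both orientations, it has at most $2(\sigma+5b)$ edges of the second kind. Hence step (c) finds a cycle whenever $G^+$ is Hamiltonian, and in particular whenever $G$ is Hamiltonian. Conversely, every cycle found in step (c) is a Hamiltonian cycle of $G^+$, so Lemma~\ref{lem:closure} applies to it.

\smallskip\noindent
\emph{Time bound:} The sets in step (b) are computed directly from their definitions. Step (c) applies Lemma~\ref{lem:cw} at most $O(|V|^{2q})$ times, and $q$ is a constant.
\end{myproof}

This proves Theorem~\ref{thm:barrier}.

\section{Polynomial Time Algorithms for $(sP_1+P_4)$-Free Graphs}\label{sec:main}

\noindent\emph{Proof of Theorem~\ref{thm:apex}.}
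Given $s\ge1$ and $z\ge0$, take $b$ from Theorem~\ref{thm:connected}. Let $k(s,z)$ be the maximum of $b+p$ and the constant of Theorem~\ref{thm:barrier}. If $G-Z$ is $k(s,z)$-connected, we run \texttt{Cycle-or-Barrier}. If it returns a barrier, we run \texttt{Cycle-from-Barrier}, which applies since $|Z|\le b$. This is the subroutine required in Lemma~\ref{lem:frame}. \qed

\begin{corollary}\label{cor:poly}
For every fixed $s$, the HC, HP and PC problems are solvable in polynomial time for $(sP_1+P_4)$-free graphs.
\end{corollary}
\begin{myproof}
We may assume that $s\ge1$ and that $G$ has more than $p$ vertices. The HC problem is HC$(s,0)$. For the PC problem, Theorem~\ref{thm:pc} either gives a minimum path cover or shows that $p$ paths suffice. For $1\le r\le p$, the graph $G$ has a cover with at most $r$ paths if and only if it becomes Hamiltonian after adding $r$ vertices that are complete to $V$. This is an instance of HC$(s,r)$, and we take the least $r$ for which it has a solution. The HP problem is the case $r=1$.
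\end{myproof}

Theorem~\ref{thm:connected} also has a purely structural consequence.

\begin{corollary}\label{cor:tough}
For every $s\ge1$ and every $\tau>1$ there is a constant $k$ such that all $k$-connected $\tau$-tough $(sP_1+P_4)$-free graphs are Hamiltonian. In particular, there is a constant $\tau(s)$ such that all $\tau(s)$-tough $(sP_1+P_4)$-free graphs with at least three vertices are Hamiltonian.
\end{corollary}
\begin{myproof}
Take $b$ from Theorem~\ref{thm:connected} for $z=0$, and choose $k\ge b+p$ with $k>b\tau/(\tau-1)$. A $b$-barrier $S$ of a $k$-connected graph satisfies $|S|\ge k$, and hence $c(G-S)\ge|S|-b>|S|/\tau$. So a $k$-connected $\tau$-tough graph has no $b$-barrier, and Theorem~\ref{thm:connected} gives a Hamiltonian cycle.

For the second statement, let $k$ be the constant for $\tau=2$. A $k$-tough graph is $2$-tough, and it is complete or $k$-connected.
\end{myproof}

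Our method decides whether all vertices can be covered, and it does not compute longest paths or cycles. We leave the complexity of those two problems for $(sP_1+P_4)$-free graphs open.

\section{\NP-Completeness of the HC Problem}\label{sec:npc}

The hard cases of Theorem~\ref{thm:main} follow from known results. We include the argument for completeness.

\begin{theorem}\label{thm:npc}
If $H$ is not an induced subgraph of $sP_1+P_4$ for any $s$, then the HC, HP and PC problems are \NP-complete for $H$-free graphs.
\end{theorem}
\begin{myproof}
The problems are in \NP, and HP is a special case of PC. M\"uller \cite{Muller} proved that HC and HP are \NP-complete for subclasses of bipartite graphs and of split graphs. Bertossi \cite{Bertossi} proved that HP is \NP-complete for line graphs, which are claw-free. HC is \NP-complete for cubic graphs \cite{GJT}. Replacing every vertex of a cubic graph by a triangle gives a claw-free graph, which is Hamiltonian if and only if the original graph is. So HC is \NP-complete for claw-free graphs, too.

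If $H$ contains a triangle, then all bipartite graphs are $H$-free. If $H$ contains a longer induced cycle or an induced $2P_2$, then all split graphs are $H$-free. If $H$ is a forest with a vertex of degree at least $3$, then all claw-free graphs are $H$-free. In the only remaining case, $H$ is a disjoint union of paths with no induced $2P_2$. Then at most one of these paths has an edge, and that path has at most four vertices. So $H$ is an induced subgraph of some $sP_1+P_4$, contrary to the assumption.
\end{myproof}

Corollary~\ref{cor:poly} and Theorem~\ref{thm:npc} together prove Theorem~\ref{thm:main}.

\end{document}
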